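\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremRWRE}{Theorem RWRE}
\newtheorem*{theoremERW}{Theorem ERW}
\newtheorem*{theoremERWRE}{Theorem ERWRE}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionA}{Assumption A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hull}{hull}

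\begin{document}

\title[Perturbing ballistic RWRE with arbitrary cookies]{Perturbing ballistic Random Walk in a Random Environment with arbitrary cookies in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study excited random walks on $\Z^d$ with i.i.d.\ cookie stacks whose Ces\`aro means exist and form a uniformly elliptic random environment. For $d\geq2$ we prove that the excited walk is transient whenever the random walk in this environment is ballistic. Nothing is assumed about the strength, the direction or the number of the cookies. On $\Z$ the corresponding statement is false. The drift cannot be dispensed with: in every dimension we construct a recurrent excited walk whose stacks are i.i.d., elliptic and average to simple random walk. For $d\geq3$ we show that recurrence as strong as in this example requires summable ellipticity constants.
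\end{abstract}

\maketitle

\section{Introduction}

Let $\cE:=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\Z^d$ and $\cP$ the set of probability vectors on $\cE$. The elements of $\cP$ are called \emph{cookies}. A cookie environment is a family $\omega=(\omega(x,i))_{x\in\Z^d,i\geq1}$ of cookies, and $\omega(x,\cdot)$ is the \emph{stack} at $x$. The \emph{excited random walk} (ERW) in $\omega$ started at $z$ is the process $(S_n)_{n\geq0}$ with $S_0=z$ and
\[
P_{z,\omega}[S_{n+1}=S_n+e\mid S_0,\dots,S_n]=\omega\big(S_n,\#\{m\leq n: S_m=S_n\}\big)(e),\qquad e\in\cE .
\]
The environment is sampled from a measure $\PP$ with expectation $\EE$, and $P_z[\cdot]:=\EE[P_{z,\omega}[\cdot]]$ is the annealed law. We call the walk \emph{transient} if $|S_n|\to\infty$ $P_0$-a.s., and \emph{recurrent} if $P_0$-a.s.\ it visits every site infinitely often. Here $|\cdot|$ is the Euclidean norm, and we put $B(x,r):=\{y\in\Z^d:|y-x|<r\}$.

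If $\omega(x,i)=p_x$ does not depend on $i$ and $(p_x)_{x\in\Z^d}$ is i.i.d., the ERW is a \emph{random walk in a random environment} (RWRE). It is \emph{uniformly elliptic} if all $p_x(e)$ are bounded below by a constant $\kappa>0$. For $d=1$ its recurrence is decided by Solomon's criterion \cite{Sol75}. For $d\geq2$ and a unit vector $\ell\in\R^d$, it satisfies Sznitman's \emph{condition} (T) in direction $\ell$ if $S_n\cdot\ell\to\infty$ $P_0$-a.s.\ and $\max_{n\leq\tau_1}|S_n|$ has a finite exponential moment. Here $\tau_1$ is the first regeneration time in direction $\ell$, see \cite{SZ99} and \cite[Theorem 1.1]{Szn02}. By \cite{Szn01} and the recent preprints \cite{OAI26} and \cite[Corollary 5]{RRSW26}, this condition describes all directionally transient walks.

\begin{theoremRWRE}[Sznitman 2001; OpenAI 2026; Ram\'irez, Rolla, Sabot, Weng 2026]
For a uniformly elliptic RWRE on $\Z^d$, $d\geq2$, the following are equivalent.
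\begin{itemize}
\item[(i)] $S_n\cdot\ell\to\infty$ $P_0$-a.s.
\item[(ii)] The walk is ballistic in direction $\ell$, i.e.\ $\liminf_{n\to\infty} S_n\cdot\ell/n>0$ $P_0$-a.s.
\item[(iii)] Condition {\rm (T)} holds in direction $\ell$.
\end{itemize}
\end{theoremRWRE}

For ERW on $\Z$ with boundedly many cookies of either sign, Kosygina and Zerner \cite{KZ08} found an exact recurrence criterion. In higher dimensions the basic result is \cite[Theorem 1]{Zer06}, which extends the work of Benjamini and Wilson \cite{BW03}. It requires that no cookie pushes against a fixed direction.

\begin{theoremERW}[Zerner 2006]
Let $d\geq2$ and let the stacks be i.i.d.\ and uniformly elliptic. If every cookie has a non-negative drift in direction $\ell$, and the expected sum of these drifts at one site is positive, then $S_n\cdot\ell\to\infty$ $P_0$-a.s.
\end{theoremERW}

Bauernschubert \cite{Bau13} asked for a criterion that covers RWRE and ERW at once. She studied a walk on $\Z$ in which the environment and the cookies push in opposite directions, and found that each of them can prevail. We quote the uniformly elliptic case of \cite[Theorem 1.1]{Bau13}.

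\begin{theoremERWRE}[Bauernschubert 2013]
Consider a uniformly elliptic RWRE on $\Z$ with $\lambda:=\EE[\log(p_0(-1)/p_0(1))]>0$. Let $(M_x)_{x\in\Z}$ be i.i.d., finite and independent of $(p_x)_{x\in\Z}$, with $\PP[M_0=0]>0$. Let the walk step to the right on its first $M_x$ visits to $x$ and use $p_x$ afterwards.
\begin{itemize}
\item[(i)] If $\EE[(\log M_0)_+]<\infty$, then $S_n\to-\infty$ $P_0$-a.s.
\item[(ii)] If $\EE[(\log M_0)_+]=\infty$ and $\limsup_{t\to\infty}t\,\PP[\log M_0>t]<\lambda$, the walk is recurrent.
\item[(iii)] If $\liminf_{t\to\infty}t\,\PP[\log M_0>t]>\lambda$, then $S_n\to+\infty$ $P_0$-a.s.
\end{itemize}
\end{theoremERWRE}

On the line, therefore, finitely many cookies per site can make a ballistic walk recurrent, even if only a tiny fraction of the sites carries any. The subject of this paper is whether i.i.d.\ cookies can destroy transience in dimension $d\geq2$. To say which walk is being perturbed, we only ask that the stacks have Ces\`aro means.

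\begin{assumptionA}\leavevmode
\begin{itemize}
\item[A.1] The stacks $(\omega(x,\cdot))_{x\in\Z^d}$ are i.i.d.\ under $\PP$.
\item[A.2] There is $\kappa>0$ such that $\PP$-a.s.\ the limit $p_x:=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\omega(x,i)$ exists and satisfies $p_x(e)\geq\kappa$ for all $x\in\Z^d$ and $e\in\cE$.
\end{itemize}
\end{assumptionA}

We call the walk in $(p_x)_{x\in\Z^d}$ the \emph{underlying RWRE}. No rate of convergence is required in A.2, and the cookies themselves may be point masses. In particular one may put any finite number of arbitrary cookies on top of $p_x$, and let them depend on $p_x$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let Assumption A hold. Suppose that the underlying RWRE satisfies {\rm (T)} in direction $\ell$.
\begin{itemize}
\item[(i)] The ERW is transient.
\item[(ii)] There are $\varepsilon,\eta>0$, depending only on $\ell$ and the law of $p_0$, such that
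\[
\PP\Big[\sup_{i\geq1}\|\omega(0,i)-p_0\|_\infty>\varepsilon\Big]\leq\eta
\quad\text{implies}\quad S_n\cdot\ell\to\infty\quad P_0\text{-a.s.}
\]
\end{itemize}
\end{theorem}

By Theorem RWRE the hypothesis just says that the underlying RWRE is directionally transient. Our proofs use (T) itself and do not depend on that equivalence. Part (i) shows that the recurrent phase of Theorem ERWRE exists only on the line. Part (ii) shows that sparse cookies cannot reverse the walk, however heavy the tail of their number. Dense cookies can, since a single point mass on top of every stack sends the walk along any prescribed coordinate ray.

The second theorem concerns underlying walks without drift. Let $V_r$ be the number of visits to $0$ before the walk leaves $B(0,r)$.

\begin{theorem}\label{thm:zero}
Let $(\kappa_i)_{i\geq1}$ be a sequence of non-negative numbers.
\begin{itemize}
\item[(i)] Let $\sum_i\kappa_i<\infty$ and $d\geq1$, and let $p\in\cP$ satisfy $p(e)=p(-e)>0$ for all $e$. Then there are $c>0$ and a measure $\PP$ satisfying Assumption A with $p_x\equiv p$ such that the ERW is recurrent,
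\begin{equation}\label{eq:ell}
\omega(x,i)(e)\geq c\kappa_i\quad\text{and}\quad P_0[S_{n+1}=S_n+e\mid S_0,\dots,S_n]\geq c
\end{equation}
a.s.\ for all $x,i,e,n$, and
\begin{equation}\label{eq:collapse}
P_0[V_r\leq cr]\leq e^{-cr}\qquad\text{for all large }r\in\N.
\end{equation}
\item[(ii)] Let $\sum_i\kappa_i=\infty$ and $d\geq3$. Assume {\rm A.1} and $\omega(x,i)(e)\geq\kappa_i$ a.s.\ for all $x,i,e$. Then for every $\gamma>0$ there is $N$ such that $P_0[V_r\leq N]\geq e^{-\gamma r}$ for all large $r\in\N$. In particular \eqref{eq:collapse} fails. If $\inf_i\kappa_i>0$, there are $c,C>0$ such that $P_0[V_r\leq C\log r]\geq c/r$ for all large $r\in\N$.
\end{itemize}
\end{theorem}

Thus P\'olya's theorem does not extend to i.i.d.\ elliptic cookie environments, not even if the annealed walk is uniformly elliptic. For a homogeneous underlying walk the two theorems give an exact answer to our question. If $d\geq2$ and $p\in\cP$ has positive entries, then all ERWs with i.i.d.\ stacks and Ces\`aro means $p$ are transient if and only if $\sum_e p(e)e\neq0$.

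Earlier transience results for ERW on $\Z^d$, $d\geq 2$, assume a common direction for the cookies \cite{BW03,Zer06,MPRV12}, or cookies without drift \cite{Qin26}, or high dimension and special stacks, as for Holmes' walk with competing drifts \cite{Hol12}. See \cite{KZ13} for a survey. Theorem \ref{thm:main} has no such restriction, and it allows nestling environments. We do not settle the general case without drift, see Remark \ref{rem:open}.

The branching processes used in \cite{KZ08,Bau13} are not available for $d\geq2$. We work with stacks of arrows and their abelian property instead. These tools go back to Diaconis and Fulton \cite{DF91} and to Wilson's cycle popping \cite{Wil96}, and arrows were used for ERW on $\Z$ in \cite{ABO16}. Recurrence produces circulations that use many arrows at most sites. We rule them out with a function that is subharmonic for the underlying RWRE, and remains so if an adversary takes full control of a sparse set of sites. It is constructed by a renormalization in the spirit of \cite{Szn02,BDR14}.

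Theorem \ref{thm:zero}(i) adapts the live paths introduced for rotor walks by Angel and Holroyd \cite{AH11}. Bou-Rabee and Peres \cite{BRP26} used them to prove recurrence of the uniform rotor walk on $\Z^2$ and on graphs of maximal degree three. For Theorem \ref{thm:zero}(ii) we hide an escape route in the stacks along an unpredictable path of Benjamini, Pemantle and Peres \cite{BPP98}. The idea that a weak signal along such a path cannot be detected appears in \cite{ACHZ08,BP13}.

The paper is organized as follows. Section \ref{sec:arrows} introduces arrows and odometers. Section \ref{sec:control} deals with the controlled RWRE. Stacks with summable and non-summable ellipticity constants are treated in Sections \ref{sec:rec} and \ref{sec:plant}. In Section \ref{sec:final} we prove the two theorems and give examples.

\section{Arrows and odometers}\label{sec:arrows}

Given $\omega$, let the \emph{arrows} $a(x,i)\in\cE$ be independent with laws $\omega(x,i)$. We write $P$ for the joint law of cookies and arrows, and $E$ for its expectation. The walk that starts at $z$ and leaves $x$ along $a(x,i)$ on its $i$-th visit has law $P_z$. Put
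\[
N_x^e(n):=\#\{i\leq n: a(x,i)=e\}.
\]

\begin{definition}
An \emph{odometer} is a finitely supported function $u:\Z^d\to\N_0$. Its \emph{divergence} is
\[
\dv u(y):=u(y)-\sum_{e\in\cE}N_{y-e}^e\big(u(y-e)\big).
\]
We call $u$ \emph{closed} if $\dv u\equiv0$. By $W_x(N,r)$ we denote the event that there is a closed odometer $u$ with support in $B(x,r)$ and $u(x)\geq N$.
\end{definition}

If the first $u(x)$ arrows are used at each $x$, then $\dv u(y)$ counts the used arrows leaving $y$ minus those entering $y$. So when a walk is back at its starting point, its numbers of departures form a closed odometer. The next lemma is a form of the least action principle, cf.\ \cite{FLP10}.

\begin{lemma}\label{lem:least}
For any configuration of arrows the following holds.
\begin{itemize}
\item[(i)] The maximum of two closed odometers is closed.
\item[(ii)] Let $y\neq0$ and let $u$ be an odometer with $\dv u=\one_{\{0\}}-\one_{\{y\}}$. Then the walk from $0$ hits $y$, and until then it leaves each site $x$ at most $u(x)$ times.
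\end{itemize}
\end{lemma}

\begin{proof}
(i) The number of used arrows entering a site is monotone in the odometer. Hence $\dv(u\vee v)\leq0$ if $u$ and $v$ are closed. Since the divergence of an odometer sums to zero, $u\vee v$ is closed.

(ii) Suppose that, before hitting $y$, the walk is at a site $x$ that it has already left $u(x)$ times, and consider the first such moment. All arrows used so far are counted by $u$. So the number $u(x)+1$ of visits to $x$ is at most $\one_{\{0\}}(x)+u(x)-\dv u(x)=u(x)$, which is absurd. As $\sum_xu(x)<\infty$, the walk must hit $y$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let Assumption A hold.
\begin{itemize}
\item[(i)] Almost surely $N_x^e(n)/n\to p_x(e)$ for all $x$ and $e$, and the walk either tends to infinity or visits every site infinitely often.
\item[(ii)] If the ERW is not transient, then $\lim_{r\to\infty}P[W_0(N,r)]=1$ for every $N$.
\end{itemize}
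\end{lemma}

\begin{proof}
The convergence in (i) is the strong law for independent bounded variables, applied given $\omega$. It shows that every direction occurs infinitely often at every site. Hence all neighbours of a site that is visited infinitely often are visited infinitely often too.

If the walk visits every site infinitely often, its returns to $0$ give closed odometers that increase to infinity at every site. So in (ii) the event that $\sup\{u(x):u\text{ closed}\}=\infty$ for all $x$ has positive probability. It is shift invariant, and by A.1 it has probability one.
\end{proof}

\section{Random walk in a random environment with control at sparse sites}\label{sec:control}

In this section $d\geq2$, and $(p_x)_{x\in\Z^d}$ is an i.i.d.\ environment with $p_x(e)\geq\kappa$ that satisfies (T) in direction $\ell$. Some sites are \emph{marked}. The pairs $(p_x,\one_{\{x\text{ marked}\}})$ are i.i.d.\ under $\PP$, but the mark at $x$ may depend on $p_x$. For $\varepsilon\in(0,\kappa/2]$ let
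\[
\cQ(x):=\begin{cases}\cP&\text{if $x$ is marked,}\\ \{q\in\cP:\|q-p_x\|_\infty\leq\varepsilon\}&\text{otherwise.}\end{cases}
\]
For fixed environment and marks, a \emph{controlled walk} is any process $(S_n)_{n\geq0}$ such that the conditional law of $S_{n+1}-S_n$ given the past always lies in $\cQ(S_n)$. Conditioned on its past at a stopping time, it is again a controlled walk.

\begin{proposition}\label{prop:control}
There are $\varepsilon\in(0,\kappa/2]$ and $\eta>0$, depending only on $\ell$ and the law of $p_0$, such that the following holds if $\PP[0\text{ is marked}]\leq\eta$.
\begin{itemize}
\item[(i)] $\PP$-a.s., every controlled walk from $0$ almost surely either stays in a finite set or satisfies $S_n\cdot\ell\to\infty$.
\item[(ii)] There is a shift covariant function $(\varphi(x))_{x\in\Z^d}$ of the environment and the marks with $\EE|\varphi(0)|<\infty$ such that $f(x):=x\cdot\ell-\varphi(x)$ satisfies $\PP$-a.s.
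\begin{equation}\label{eq:sub}
\sum_{e\in\cE}q(e)\big(f(x+e)-f(x)\big)\geq0\qquad\text{for all }x\in\Z^d,\ q\in\cQ(x).
\end{equation}
\end{itemize}
\end{proposition}

Two adjacent marked sites can hold a controlled walk forever. We therefore estimate only where the walk goes, and never how long it takes.

An \emph{$(h,R)$-stage} starting at $x$ is the part of the walk up to the first time $n$ with $(S_n-x)\cdot\ell\geq h$ or $S_n\notin B(x,R)$. It \emph{fails} if it ends with $(S_n-x)\cdot\ell<h$. A stage that never ends does not fail. We fix
\[
D:=2d+1,\qquad \mu:=8dD,\qquad m:=2D.
\]
For $L\in\N$ call $x$ \emph{$L$-good} if, for every controlled walk from $x$, the $(L,L^2)$-stage fails with probability at most $L^{-\mu}$. Otherwise $x$ is \emph{$L$-bad}. By dynamic programming this is a measurable event, and it depends only on the sites in $B(x,L^2)$. In this section $c,C>0$ denote constants depending only on $d$ and $\kappa$.

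Two sites are \emph{$*$-adjacent} if their distance in the maximum norm is one. The word ``connected'' without a star refers to nearest neighbours. For finite $F\subset\Z^d$ let $\hull(F)$ be the complement of the infinite connected component of $\Z^d\setminus F$. Let $\partial F$ be the set of sites outside $\hull(F)$ that are $*$-adjacent to $F$. We use the following fact from \cite[Lemma 2.23]{Kes86}, see also \cite{Tim13}. If $d\geq2$ and $F$ is finite and $*$-connected, then $\partial F$ is connected.

\begin{lemma}\label{lem:step}
There is $L_*=L_*(d,\kappa)$ with the following property. Let $L\geq L_*$, $\Lambda:=L^D$ and $B:=B(0,\Lambda^2)$. Suppose that
\begin{itemize}
\item[(a)] the $L$-bad sites in $B$ can be covered by $m$ balls of radius $2L^2$, and
\item[(b)] every $*$-connected set of marked sites in $B(0,2\Lambda^2)$ has at most $L$ elements.
\end{itemize}
Then $0$ is $\Lambda$-good.
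\end{lemma}

\begin{proof}
Throughout, $L$ is large. The proof has three parts. We show that the walk has a chance to pass any obstacle, deduce a bound on its number of stages, and finally estimate the probability of a wrong exit.

\emph{Part 1.} We claim that a $(5L^2,L^3)$-stage starting at any $x\in B$ fails with probability at most $1-\vartheta$, where
\[
\vartheta:=(\kappa/2)^{(3L^3)^d}.
\]
By a \emph{cluster} we mean a $*$-connected component of the set of marked sites in $B(0,2\Lambda^2)$. By (b) its hull has diameter at most $\sqrt d\,L$. A site is \emph{exposed} if it lies in the hull of no cluster.

The walk cannot leave $B(x,L^2)$ without first visiting an exposed site. Indeed, if $x$ is not exposed, choose a cluster $F$ whose hull contains $x$ and is as large as possible. Let $y$ be the first site of the walk outside $\hull(F)$. Then $y$ is adjacent to $F$. Suppose that $y\in\hull(F')$ for another cluster $F'$. The set consisting of $F$ and its $*$-neighbours is connected, contains $y$ and avoids $F'$. So it lies in $\hull(F')$, and $\hull(F)\subsetneq\hull(F')$. This contradicts the choice of $F$.

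Now let $y\in B(x,L^2)$ be exposed and take $e\in\cE$ with $e\cdot\ell\geq d^{-1/2}$. We build a path that avoids all clusters by following the ray $y+\N_0e$. Suppose that the next point of the ray lies in a cluster $F$. The current point is joined to $y$ outside $F$, so it belongs to $\partial F$. The point of the ray that follows its last point in $F$ belongs to $\partial F$ as well. We join these two points inside $\partial F$, which meets no cluster, and continue.

We stop at the first point $y+te$ with $t\geq7\sqrt d\,L^2$ that this procedure reaches, and erase loops. The result is a self-avoiding path of unmarked sites in $B(x,L^3)$ from $y$ to a site $z$ with $(z-x)\cdot\ell\geq5L^2$. It has at most $(3L^3)^d$ steps. At its first visit to an exposed site, the walk follows the corresponding path with probability at least $\vartheta$. This proves the claim.

\emph{Part 2.} Consider a controlled walk from $0$ and let $T\leq\infty$ be the end of its $(\Lambda,\Lambda^2)$-stage. Cut the walk into consecutive small stages with starting times $0=\sigma_0<\sigma_1<\dots$. From an $L$-good site we run an $(L,L^2)$-stage, and from an $L$-bad site a $(5L^2,L^3)$-stage. Let $\nu$ be the number of small stages that start before $T$.

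As long as no stage fails, the $\ell$-coordinates of the starting points increase, and after a bad starting point they increase by at least $5L^2$. Each ball in (a) has diameter at most $4L^2$. So a sequence of consecutive stages without failure contains at most $m$ stages that start at bad sites of $B$. Hence, given the past at any $\sigma_j<T$, the probability that none of the next $\Lambda^2$ stages starts before $T$ and fails is at least
\[
\vartheta^m(1-L^{-\mu})^{\Lambda^2}\geq\vartheta^m/2 .
\]
On this event no later stage starts before $T$, because $\Lambda^2$ completed stages would gain more than the diameter of $B$. Therefore the expectation of $\nu$ is at most
\begin{equation}\label{eq:nu}
2\Lambda^2\vartheta^{-m}\leq\exp(CL^{3d}).
\end{equation}

\emph{Part 3.} Put $\psi(y):=|y|-2L\,y\cdot\ell$. During a small stage $\psi$ changes by at most $3L^4$, and during an $(L,L^2)$-stage by at most $3L^3$. An $(L,L^2)$-stage that ends without failure decreases $\psi$ by at least $2L^2-(L^2+1)\geq L^2/2$. Since
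\[
e^{-1/(2L)}+e^3L^{-\mu}\leq1,
\]
the sequence $\exp(\psi(S_{\sigma_j})/L^3)\one_{\{\sigma_j<\infty\}}$ is a supermartingale as long as the stages start at good sites.

On each ball in (a) the values of $\psi$ lie in an interval of length $9L^3$. So there is an interval $I=[s,s+w]\subset[0,\Lambda^2/2]$ with $w:=\Lambda^2/(4m+4)$ such that every $y\in B$ with $\psi(y)\in I$ is $L$-good.

Suppose that the $(\Lambda,\Lambda^2)$-stage fails. Then $\psi(S_T)\geq\Lambda^2-2L\Lambda$, so the last $\sigma_j<T$ satisfies $\psi(S_{\sigma_j})\geq\Lambda^2/2$. Let $j_2$ be the first index with $\psi(S_{\sigma_{j_2}})\geq s+w$. Let $j_1<j_2$ be the last earlier index with $\psi(S_{\sigma_{j_1}})\leq s+3L^4$. It exists because $\psi(0)=0$. For $j_1\leq j<j_2$ we have $S_{\sigma_j}\in B$ and $\psi(S_{\sigma_j})\in I$. So $\psi$ increases by at least $w-3L^4$ along stages that start at good sites.

For a fixed value of $j_1$, and given the past at $\sigma_{j_1}$, such an increase has probability at most $\exp(-(w-3L^4)/L^3)$. Summing over $j_1$ and using \eqref{eq:nu}, we see that the $(\Lambda,\Lambda^2)$-stage fails with probability at most
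\[
\exp\big(CL^{3d}-cL^{2D-3}\big).
\]
This is at most $\Lambda^{-\mu}$, because $2D-3=4d-1>3d$.
\end{proof}

\begin{lemma}\label{lem:scales}
There are $L_0\geq L_*$, $\varepsilon\in(0,\kappa/2]$ and $\eta>0$, depending only on $\ell$ and the law of $p_0$, such that $\PP[0\text{ is marked}]\leq\eta$ implies
\[
\PP[0\text{ is $L_k$-bad}]\leq L_k^{-\mu}\qquad\text{for all }k\geq0,\text{ where }L_{k+1}:=L_k^D .
\]
\end{lemma}

\begin{proof}
We begin with the RWRE itself. The pieces of its path between regeneration times are independent. From the second piece on, they are distributed as the first piece conditioned on an event of positive probability, and each has a positive gain in direction $\ell$, see \cite{SZ99}. Consider the event that the first $\lceil L^{3/2}\rceil$ pieces gain at least $L$ in total and all have radius at most $\sqrt L/3$. By (T) the probability of its complement decays faster than any power of $L$. On this event the $(L,L^2)$-stage does not fail.

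So for large $L_0$ the annealed probability that the $(L_0,L_0^2)$-stage of the RWRE fails is at most $L_0^{-3\mu}$. By Markov's inequality the quenched probability exceeds $L_0^{-\mu}/2$ with $\PP$-probability at most $2L_0^{-2\mu}$.

If $B(0,L_0^2)$ contains no mark, a controlled walk and the RWRE can be coupled so that they separate with probability at most $d\varepsilon$ at each step inside this ball. The expected exit time of the RWRE from the ball is bounded in terms of $d,\kappa,L_0$. We choose $\varepsilon$ so small that they separate with probability at most $L_0^{-\mu}/2$. Then
\[
\PP[0\text{ is $L_0$-bad}]\leq2L_0^{-2\mu}+\eta\,\#B(0,L_0^2),
\]
which is at most $L_0^{-\mu}$ for small $\eta$.

Assume the bound for $L=L_k$. If (a) in Lemma \ref{lem:step} fails, then $B$ contains $m+1$ bad sites at mutual distances at least $2L^2$. Such sites are bad independently. The number of $*$-connected sets of size $n$ containing a given site is at most $C^n$. So for small $\eta$ condition (b) fails with probability at most $CL^{2dD}2^{-L}$. Lemma \ref{lem:step} gives
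\[
\PP[0\text{ is $L_{k+1}$-bad}]\leq\big(CL^{2dD-\mu}\big)^{m+1}+CL^{2dD}2^{-L}.
\]
Since $(\mu-2dD)(m+1)=6dD(2D+1)>\mu D$, this is at most $L_{k+1}^{-\mu}$ if $L_0$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:control}]
Take $L_0,\varepsilon,\eta$ from Lemma \ref{lem:scales}. Let $G_k$ be the event that for every $j\geq k$ all sites of $B(0,L_{j+1}^4)$ are $L_j$-good. As $L_j^{-\mu}=L_{j+1}^{-8d}$, we have $\PP[G_k^c]\leq CL_{k+1}^{-4d}$.

On $G_k$, cut a controlled walk from $0$ into phases $j=k,k+1,\dots$, where phase $j$ consists of $L_{j+1}^2$ consecutive $(L_j,L_j^2)$-stages. Phase $j$ takes place in $B(0,L_{j+1}^4)$. So some stage fails with probability at most
\[
\sum_{j\geq k}L_{j+1}^{2-8d}\leq CL_{k+1}^{-4d}.
\]
Suppose that none fails. Then $S_n\cdot\ell\geq-2L_k^2$ during phase $k$. A phase $j>k$ starts at height at least $L_j^2L_{j-1}$, so $S_n\cdot\ell\geq L_j^2$ during this phase. If some stage never ends, the walk stays in a finite set. Otherwise $S_n\cdot\ell\to\infty$. Letting $k\to\infty$ proves (i).

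The same argument shows that for every controlled walk from $0$ the expectation of $-\inf_nS_n\cdot\ell$ is at most
\[
\Phi:=2L_0^2+\sum_{k\geq0}2L_{k+1}^2\big(\one_{G_k^c}+CL_{k+1}^{-4d}\big),
\]
and $\EE[\Phi]<\infty$. Define $\varphi_0:=0$ and
\[
\varphi_{n+1}(x):=\max\Big\{0,\ \max_{q\in\cQ(x)}\sum_{e\in\cE}q(e)\big(\varphi_n(x+e)-e\cdot\ell\big)\Big\}.
\]
By induction $\varphi_n\leq\varphi_{n+1}$, and $\varphi_n(x)$ is the expectation of $(x-S_\sigma)\cdot\ell$ for some controlled walk from $x$ and some stopping time $\sigma\leq n$. Hence $\varphi:=\lim_n\varphi_n$ is shift covariant and $0\leq\varphi(0)\leq\Phi$. In the limit the recursion gives $\varphi(x)\geq\sum_eq(e)(\varphi(x+e)-e\cdot\ell)$ for all $q\in\cQ(x)$, which is \eqref{eq:sub}.
\end{proof}

\section{Excited random walk with summable ellipticity}\label{sec:rec}

In this section $d\geq1$, $\sum_i\kappa_i<\infty$, and $p\in\cP$ satisfies $p(e)=p(-e)>0$. We construct the walk of Theorem \ref{thm:zero}(i). It usually leaves a site by the exit that is most overdue, so it is related to the self-repelling walk with directed edges of T\'oth and Vet\H{o} \cite{TV08}.

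List the pairs $(j,m)\in\{1,\dots,d\}\times\N$ in increasing order of $m/p(e_j)$, breaking ties by $j$. For $e=\pm e_j$ let the \emph{rank} $b(e,m)$ be the position of $(j,m)$ in this list, and put $b(e,0):=0$. Each positive rank belongs to exactly two pairs $(e,m)$ and $(-e,m)$. There is $G\in\N$ such that
\begin{equation}\label{eq:rank}
1\leq b(e,m+1)-b(e,m)\leq G\qquad\text{and}\qquad b(e,m)=\frac{m}{2p(e)}+O(1).
\end{equation}

In a sequence of directions we refer to the $m$-th occurrence of $e$ as \emph{the term $(e,m)$}. For $\delta\in(0,1)$ define a random sequence $\alpha_1,\alpha_2,\dots$ in $\cE$ recursively. With probability $\delta$, independently of the past, the next term is \emph{noisy}, i.e.\ uniform on $\cE$. Otherwise it is \emph{greedy}, i.e.\ it is a term of least rank among those that have not occurred yet. A tie can only arise between opposite directions, and it is broken by a fair coin.

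Take independent copies $\alpha(x)$, $x\in\Z^d$, of this sequence. For $\delta$ so small that $\lambda:=2d\delta\sum_i\kappa_i<1$, set
\begin{equation}\label{eq:env}
\omega(x,i)(e):=(1-2d\delta\kappa_i)\one_{\{\alpha_i(x)=e\}}+\delta\kappa_i .
\end{equation}
The arrows at $x$ are then obtained from $\alpha(x)$ by replacing the $i$-th term by a uniform direction with probability $2d\delta\kappa_i$, independently for all $i$.

\begin{proposition}\label{prop:rec}
If $\delta$ is small enough, the environment \eqref{eq:env} satisfies Assumption A with $p_x\equiv p$, and
\[
P_0[V_r\leq N]\leq2dN\,10^{GN}\Big(\frac{17}{18}\Big)^{r-1}\qquad\text{for all }r,N\in\N .
\]
\end{proposition}

Let $t_x(e,m)$ be the position of the term $(e,m)$ in the sequence $a(x,\cdot)$. It is a.s.\ finite because of the noise. We first show that the terms occur almost in the order of their ranks.

\begin{lemma}\label{lem:order}
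If $\delta$ is small enough, then
\[
P[t_0(e',m')<t_0(e,m)]\leq100^{-k}\qquad\text{whenever }k:=b(e',m')-b(e,m)\geq1 .
\]
\end{lemma}

\begin{proof}
Write $b:=b(e,m)$. Suppose first that $(e',m')$ precedes $(e,m)$ in $\alpha$. Let $m''\leq m'$ be the largest index for which $(e',m'')$ is greedy, with $m'':=0$ if there is none. Put $b'':=b(e',m'')$ and $s:=m'-m''$. Before $(e,m)$ occurs, every greedy term has rank at most $b$. So $b''\leq b$, and \eqref{eq:rank} gives $k\leq b+k-b''\leq Gs$.

When $(e',m'')$ occurs, all terms of rank less than $b''$ have occurred. After it, and up to $(e',m')$, there are thus at least $s$ noisy terms and at most $2(b-b''+1)\leq2Gs$ greedy ones. Hence at least $s$ of the $(2G+1)s$ terms that follow $(e',m'-s)$ are noisy. If $m'=s$, we count from the beginning of the sequence. For fixed $s$ this has probability at most $(2^{2G+1}\delta)^s$. We sum over $s\geq k/G$ and find that $(e',m')$ precedes $(e,m)$ in $\alpha$ with probability at most $\theta^k$, where $\theta=\theta(\delta)\to0$ as $\delta\to0$.

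Let $Z$ be the number of replaced terms at $0$. It is independent of $\alpha(0)$, and $P[Z\geq j]\leq\lambda^j$. Suppose that $t_0(e',m')<t_0(e,m)$ and $Z<k/(4G)$. Then $m'\geq k/G>Z$, and $(e',m'-Z)$ precedes $(e,m+Z)$ in $\alpha(0)$. The ranks of these two terms differ by at least $k-2GZ\geq k/2$. So the probability in the lemma is at most $\lambda^{k/(4G)}+\theta^{k/2}$. For small $\delta$ this is at most $100^{-k}$ for all $k\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
By Lemma \ref{lem:order} and the Borel--Cantelli lemma, a.s.\ for all large $b$ no arrow of rank at least $b+\sqrt b$ at $0$ precedes an arrow of rank $b$. Hence $t_0(e,m)\sim2b(e,m)\sim m/p(e)$ as $m\to\infty$, and the arrows have frequencies $p$. So has $\alpha(0)$, which differs from them in finitely many terms. As $\kappa_i\to0$, Assumption A holds with $p_x\equiv p$.

In particular the walk leaves $B(0,r)$, by Lemma \ref{lem:dich}(i). Let $n(x,y)$ be its number of jumps from $x$ to $y$ up to this time. The function $n(x,y)-n(y,x)$ is a unit flow from $0$ to the exit point. So there is a self-avoiding path $0=x_0,x_1,\dots,x_r$ along which this flow is positive. Put $v_i:=x_i-x_{i-1}$ and $m_i:=n(x_{i-1},x_i)\geq1$. At $x_i$ the walk has used the arrow $(v_{i+1},m_{i+1})$, but not the arrow $(-v_i,m_i)$. Thus $m_1\leq V_r$ and
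\begin{equation}\label{eq:live}
v_{i+1}\neq-v_i,\qquad t_{x_i}(v_{i+1},m_{i+1})<t_{x_i}(-v_i,m_i)\qquad\text{for }1\leq i<r .
\end{equation}

The law of the arrows is invariant under exchanging $e$ and $-e$. Therefore $t_0(e,m)<t_0(-e,m)$ has probability $1/2$. We treat smaller, equal and larger ranks separately and obtain from Lemma \ref{lem:order}, for every $(e,m)$,
\[
\sum_{\substack{(e',m')\\ e'\neq-e}}P[t_0(e',m')<t_0(-e,m)]\,10^{b(e',m')-b(e,m)}
\leq\sum_{k\geq1}\frac{2}{10^{k}}+\frac12+\sum_{k\geq1}\frac{2\cdot10^k}{100^{k}}=\frac{17}{18}.
\]
For a fixed self-avoiding path and fixed $m_1,\dots,m_r$ the events in \eqref{eq:live} concern distinct sites and are independent. Take a union bound and insert the factor $10^{b(v_r,m_r)}\geq1$. Summing successively over $(v_r,m_r),\dots,(v_2,m_2)$ gives
\[
P_0[V_r\leq N]\leq\sum_{v_1\in\cE}\sum_{m_1=1}^N10^{b(v_1,m_1)}\Big(\frac{17}{18}\Big)^{r-1}.
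\]
The claim follows from $b(v_1,m_1)\leq GN$.
\end{proof}

\section{Excited random walk with non-summable ellipticity}\label{sec:plant}

In this section $d\geq3$, A.1 holds, and $\omega(x,i)(e)\geq\kappa_i$ a.s.\ for all $x,i,e$. We put $s_N:=\kappa_1+\dots+\kappa_N$.

\begin{proposition}\label{prop:plant}
There are absolute constants $s_*,\beta>0$ such that at least one of the following holds.
\begin{itemize}
\item[(i)] There is $K$ such that $P_0[V_R\leq K]\geq1/2$ for all $R\in\N$.
\item[(ii)] For all $r,N\in\N$ with $s_N\geq s_*$,
\[
P_0[V_r\leq N]\geq\frac{\beta}{2r}\exp\big(-6re^{-s_N}\big).
\]
\end{itemize}
\end{proposition}

If (ii) fails, closed odometers that use many arrows exist near almost every site. We will reverse one of these arrows at every second site of a random path. This turns a closed odometer into one that forces the walk to escape, and we will show that it does not change the law of the arrows too much.

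A path in $\Z^3\subset\Z^d$ is \emph{oriented} if its increments lie in $\{e_1,e_2,e_3\}$. In \cite[Section 3]{BPP98} a random oriented path $(\Gamma_t)_{t\geq0}$ from $0$ is constructed such that
\begin{equation}\label{eq:pre}
\sum_{k\geq1}\sup P[\Gamma_{t+k}=x\mid\Gamma_0,\dots,\Gamma_t]<\infty ,
\end{equation}
where the supremum runs over all $t$, $x$ and all histories. We need a path that is unpredictable on the scales $1$ and $r$ at the same time. Let $\tilde\Gamma$ be an independent copy of $\Gamma$. Define a path $\pi$ in $2\Z^3$ from $0$ whose steps number $2t-1$ and $2t$ are
\[
2(\Gamma_t-\Gamma_{t-1})\qquad\text{and}\qquad2(\tilde\Gamma_j-\tilde\Gamma_{j-1}),\quad j:=\lceil t/r\rceil .
\]
The $2r$ steps with the same $j$ form \emph{block} $j$, which ends at $z_j:=2\Gamma_{jr}+2r\tilde\Gamma_j$. The \emph{midpoint} of a step from $y$ to $y+2e$ is $y+e$.

Let $\pi'$ be an independent copy of $\pi$. Call $j\geq 1$ \emph{close} if $|z_j-z_j'|\leq14r$. Let $J$ be the number of close indices and $I$ the number of common midpoints of $\pi$ and $\pi'$.

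\begin{lemma}\label{lem:eit}
There is an absolute constant $\lambda_*>0$ such that $E[e^{\lambda_*(I+J)}]\leq2$ for all $r\in\N$.
\end{lemma}

\begin{proof}
Let $H_1,H_2,\dots$ be deterministic sets with at most $15^3$ elements each. By \eqref{eq:pre}, given the past at any time, the expected number of later $t$ with $\Gamma_t\in H_t$ is bounded by an absolute constant. Markov's inequality, applied at successive such times, shows that $\#\{t:\Gamma_t\in H_t\}$ has an exponential tail with absolute constants.

Given $\pi'$ and $\Gamma$, the index $j$ is close only if $\tilde\Gamma_j$ lies in a prescribed set of at most $15^3$ points. The midpoint of step $k$ has coordinate sum $2k-1$ and determines both ends of the step. So if step $2t-1$ or $2t$ of $\pi$ has a common midpoint with $\pi'$, the two paths are within distance $4$ after $2t$ steps. Given $\pi'$ and $\tilde\Gamma$, this confines $\Gamma_t$ to a prescribed set of at most $5^3$ points. Hence $I$ and $J$ have exponential tails uniformly in $r$, and the Cauchy--Schwarz inequality finishes the proof.
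\end{proof}

Next we describe the reversal of an arrow. We generate $a(x,i)$ in two steps. With probability $2d\kappa_i$ it is declared \emph{free} and chosen uniformly from $\cE$. Otherwise it has law $(\omega(x,i)-\kappa_i)/(1-2d\kappa_i)$. Let $\zeta$ be the resulting configuration of cookies, arrows and labels. It is i.i.d.\ over the sites.

Fix $N$ with $s_N>0$, and let $x$ be the midpoint of a step in direction $e$. Among the first $N$ arrows at $x$, let $X_x$ count the free arrows equal to $-e$ and $Y_x$ the free arrows equal to $e$. Then
\[
\rho:=P[X_x\geq1]\geq1-e^{-s_N}.
\]
For $F\geq0$ define
\[
(T_xF)(\zeta):=\frac{1}{\rho\,(X_x+1)}\sum_iF(\zeta^{x,i}),\qquad h_x:=T_x1=\frac{Y_x}{\rho\,(X_x+1)} .
\]
The sum runs over the $Y_x$ free arrows equal to $e$, and $\zeta^{x,i}$ is $\zeta$ with $a(x,i)$ changed to $-e$. The operators $T_x$ for different $x$ commute.

\begin{lemma}\label{lem:flip}
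We have $E[T_xF]=E[F\mid X_x\geq1]$ for all $F\geq0$. There is an absolute constant $s_*\geq1$ such that $E[h_x^2]\leq e^{\lambda_*}$ if $s_N\geq s_*$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto\zeta^{x,i}$ is a measure preserving bijection from the event that $a(x,i)$ is free and equals $e$ to the event that it is free and equals $-e$. It raises $X_x$ by one. Hence
\[
\rho\,E[T_xF]=\sum_{i\leq N}E\big[F/X_x;\ a(x,i)\text{ is free and equals }-e\big]=E[F;X_x\geq1].
\]
Given $X_x+Y_x=k$, the variable $X_x$ is binomial with parameters $k$ and $1/2$. We have $Y_x/(X_x+1)\leq k$, and $|X_x-k/2|>k^{2/3}$ has conditional probability at most $2\exp(-2k^{1/3})$. So the conditional second moment of $Y_x/(X_x+1)$ is bounded in $k$ and tends to $1$. Finally, $X_x+Y_x$ has mean $2s_N$ and variance at most $2s_N$, and $\rho\to1$ as $s_N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plant}]
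Choose $\beta\in(0,1/8]$ with $(1-2\beta)^{-2}\leq e^{\lambda_*}$. Suppose that the inequality in (ii) fails for some $r$ and $N$ with $s_N\geq s_*$.

Call $x$ \emph{covered} if there is a closed odometer $u$ with support in $B(x,r)$, $u(x)\geq N$ and $\max u\leq K$. We have $\{V_r>N\}\subset W_0(N,r)$. So we can fix $K$ so large that
\begin{equation}\label{eq:cov}
P[x\text{ is not covered}]\leq\frac{\beta}{2r}\exp\big(-6re^{-s_N}\big).
\end{equation}

Fix $n\in\N$ and keep only the first $n$ blocks of $\pi$. Let $A_j$ be the event that all midpoints of block $j$ are covered. It depends only on the sites in the union $U_j$ of the balls of radius $r$ around these midpoints. The sum of the first three coordinates increases by $4r$ along a block, and it changes by less than $2r$ between the centre and any point of such a ball. Therefore $U_i\cap U_j=\emptyset$ for $|i-j|\geq2$.

Let $\hat P_\pi$ be $P$ conditioned on $X_x\geq1$ for all midpoints $x$ of $\pi$. This is still a product measure. A ball of radius $r$ contains at most $3r$ midpoints, and $\rho^{-3r}\leq\exp(6re^{-s_N})$. So \eqref{eq:cov} gives $\hat P_\pi[A_j^c]\leq\beta$. As in the Lov\'asz local lemma it follows that
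\begin{equation}\label{eq:lll}
\hat P_\pi\Big[A_j^c\ \Big|\ \bigcap_{i\in H}A_i\Big]\leq2\beta\qquad\text{for all }H\subset\{1,\dots,n\}\setminus\{j\}.
\end{equation}
Indeed, only $A_{j-1}$ and $A_{j+1}$ share sites with $A_j$. By induction on $\#H$ the left-hand side is therefore at most $\beta/(1-2\beta)^2\leq2\beta$. In particular $Z_\pi:=\hat P_\pi[A_1\cap\dots\cap A_n]>0$. We define
\[
D_\pi:=\frac1{Z_\pi}\Big(\prod_{x\text{ midpoint of }\pi}T_x\Big)\one_{A_1\cap\dots\cap A_n},
\]
and let $D$ be the average of $D_\pi$ over the law of $\pi$. By Lemma \ref{lem:flip}, $E[D]=1$.

To bound $E[D^2]$, fix two paths $\pi$ and $\pi'$. If $U_i\cap U_j'\neq\emptyset$, then $|i-j|\leq1$ and $|z_i-z_j'|\leq10r$, so both $i$ and $j$ are close. Let $U$ and $U'$ be the unions of the sets $U_j$ and $U_j'$ over the indices that are not close. Then $U$ and $U'$ are disjoint, $U$ contains no midpoint of $\pi'$, and $U'$ contains no midpoint of $\pi$.

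We increase $D_\pi D_{\pi'}$ by dropping the events $A_j$ and $A_j'$ with close $j$ from the two indicators. The expectation then factorizes over $U$, $U'$ and the remaining sites. A remaining midpoint of only one path contributes $E[h_x]=1$, and a common midpoint contributes $E[h_x^2]$. By Lemma \ref{lem:flip} and \eqref{eq:lll},
\begin{align*}
E[D_\pi D_{\pi'}]&\leq e^{\lambda_*I}\ \frac{\hat P_\pi\big[\bigcap_{j\text{ not close}}A_j\big]}{Z_\pi}\ \frac{\hat P_{\pi'}\big[\bigcap_{j\text{ not close}}A_j'\big]}{Z_{\pi'}}\\
&\leq e^{\lambda_*I}(1-2\beta)^{-2J}\leq e^{\lambda_*(I+J)} .
\end{align*}
Lemma \ref{lem:eit} yields $E[D^2]\leq2$, and hence $P[D>0]\geq1/2$.

Suppose that $D(\zeta)>0$. Then there is a path $\pi$ with the following property. One can turn one of the first $N$ arrows at each midpoint from forward to backward so that all midpoints are covered in the new configuration. By Lemma \ref{lem:least}(i) the new configuration has a closed odometer $u\leq K$ with $u\geq N$ at all midpoints.

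Now turn these arrows forward again. Each of them is counted by $u$. So for a step from $y$ to $y+2e$, the divergence of $u$ rises by one at $y$ and falls by one at $y+2e$. In $\zeta$ we therefore have $\dv u=\one_{\{0\}}-\one_{\{z_n\}}$. By Lemma \ref{lem:least}(ii) the walk reaches $z_n$ after at most $K$ visits to $0$. Since $|z_n|\geq n$, we obtain $P_0[V_n\leq K]\geq1/2$. As $K$ does not depend on $n$, this is (i).
\end{proof}

\section{Excited random walk in a random environment}\label{sec:final}

We now combine the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon$ and $\eta$ be given by Proposition \ref{prop:control} for the underlying RWRE.

We start with (ii). Mark $x$ if $\sup_i\|\omega(x,i)-p_x\|_\infty>\varepsilon$. Under $P_{0,\omega}$ the ERW is a controlled walk, and by Lemma \ref{lem:dich}(i) it does not stay in a finite set. So Proposition \ref{prop:control}(i) gives $S_n\cdot\ell\to\infty$.

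For (i) we use other marks. Mark $x$ unless
\begin{equation}\label{eq:reg}
\Big|\frac{N_x^e(n)}{n}-p_x(e)\Big|\leq\frac\varepsilon2\qquad\text{for all }n>K\text{ and }e\in\cE .
\end{equation}
By Lemma \ref{lem:dich}(i) we can fix $K$ so large that a site is marked with probability at most $\eta$. Let $f$ be the function of Proposition \ref{prop:control}(ii). Write $\nabla_ef(x):=f(x+e)-f(x)$ and
\[
g(x):=\Big(\max_{e\in\cE}\nabla_ef(x)-\min_{e\in\cE}\nabla_ef(x)\Big)\one_{\{x\text{ is not marked}\}} .
\]
We claim that
\begin{equation}\label{eq:g}
0<E[g(0)]<\infty .
\end{equation}
The expectation is finite because $\varphi(0)$ is integrable. By \eqref{eq:sub}, all $\nabla_ef(x)$ are non-negative at a marked site, and $\max_e\nabla_ef(x)\geq0$ at every site. If $g(0)=0$ a.s., we would thus get $\nabla_ef(0)\geq0$ a.s.\ for all $e$. But $E[\nabla_ef(0)]=e\cdot\ell$, which is negative for some $e$.

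Let $u$ be a closed odometer and put
\[
\Delta(x):=\sum_{e\in\cE}N_x^e\big(u(x)\big)\nabla_ef(x).
\]
Then $\sum_x\Delta(x)=-\sum_yf(y)\dv u(y)=0$. If $x$ is marked or $u(x)=0$, then $\Delta(x)\geq0$. If $x$ is unmarked and $0<u(x)\leq K$, then $\Delta(x)\geq-Kg(x)$.

Finally let $x$ be unmarked with $u(x)>K$, and put $q(e):=N_x^e(u(x))/u(x)$. Move the mass $\varepsilon/2$ in $q$ from a direction that maximizes $\nabla_ef(x)$ to one that minimizes it. By \eqref{eq:reg} and $\varepsilon\leq\kappa/2$ the resulting vector lies in $\cQ(x)$. So \eqref{eq:sub} gives $\Delta(x)\geq\frac\varepsilon2u(x)g(x)$. Altogether, every closed odometer satisfies
\begin{equation}\label{eq:key}
\frac\varepsilon2\sum_{x:\,u(x)>K}u(x)g(x)\leq K\sum_{x:\,u(x)>0}g(x).
\end{equation}

Assume that the ERW is not transient, and let $N>K$ and $r,n\in\N$. For every $x\in B(0,n)$ for which $W_x(N,r)$ occurs, choose a closed odometer as in the definition of this event. Let $u$ be the maximum of these odometers. It is closed by Lemma \ref{lem:least}(i), and its support lies in $B(0,n+r)$. Hence \eqref{eq:key} yields
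\[
\frac{\varepsilon N}{2}\sum_{x\in B(0,n)}g(x)\one_{W_x(N,r)}\leq K\sum_{x\in B(0,n+r)}g(x).
\]
We take expectations, divide by $\#B(0,n)$ and let $n\to\infty$. By stationarity,
\[
\frac{\varepsilon N}{2}\,E\big[g(0);W_0(N,r)\big]\leq K\,E[g(0)].
\]
Now let $r\to\infty$. Lemma \ref{lem:dich}(ii) and \eqref{eq:g} give $\varepsilon N\leq2K$. This is a contradiction, since $N$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
For (i) take the environment of Proposition \ref{prop:rec}. With $N=\lfloor cr\rfloor$ and small $c$, the bound there gives \eqref{eq:collapse}. So $0$ is a.s.\ visited infinitely often, and the walk is recurrent by Lemma \ref{lem:dich}(i). The first inequality in \eqref{eq:ell} is clear from \eqref{eq:env}. Given the earlier arrows at its site, each arrow takes each value with probability at least $\delta/(2d)$. As different sites are independent, the second inequality holds for $c\leq\delta/(2d)$.

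For (ii) we use Proposition \ref{prop:plant}. Under its first alternative both claims are immediate. Under the second, the first claim follows by choosing $N$ with $s_N\geq s_*$ and $6e^{-s_N}<\gamma$. For the last claim choose $N:=\lceil(\log r)/\inf_i\kappa_i\rceil$, so that $re^{-s_N}\leq1$.
\end{proof}

\begin{remark}\label{rem:open}
Theorem \ref{thm:zero}(ii) excludes strong recurrence, but it does not prove transience. We do not know whether every ERW with i.i.d.\ uniformly elliptic stacks on $\Z^d$, $d\geq3$, is transient, not even for boundedly many cookies on top of simple random walk. The general question contains the old problem of the transience of RWRE in these dimensions, see \cite{Kal81}. Theorem \ref{thm:zero}(i) shows that independence of the sites and uniform ellipticity of the annealed walk alone cannot give a positive answer.
\end{remark}

We end with three examples.

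\begin{example}
Let $d\geq2$.
\begin{itemize}
\item[(i)] Take a uniformly elliptic RWRE that satisfies (T) in direction $-e_1$. Let $(M_x)_{x\in\Z^d}$ be i.i.d., finite and independent of it, and let the first $M_x$ departures from $x$ be steps $+e_1$. This is the model of Theorem ERWRE on $\Z^d$. The walk is transient for every law of $M_0$. If $\PP[M_0>0]\leq\eta$, where $\eta$ depends only on the RWRE, then $S_n\cdot e_1\to-\infty$ $P_0$-a.s.
\item[(ii)] Assign to each site a finite word in the alphabet $\cE$, in an i.i.d.\ way, and let the walk read the word at each site periodically. If the letter frequencies form a uniformly elliptic environment satisfying (T), this rotor walk is transient. The lengths of the words and the order of their letters play no role.
\item[(iii)] With probability $\delta$ let the walk step to a uniformly chosen neighbour. Otherwise let it take an outgoing edge that it has used least often, preferring the axis of lowest index and tossing a coin between two opposite directions. For small $\delta>0$ this walk is recurrent on $\Z^d$.
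\end{itemize}
\end{example}

\begin{proof}
In (i) the Ces\`aro means are the transition probabilities of the given RWRE, and in (ii) they are the letter frequencies. So Theorem \ref{thm:main} applies. The walk in (iii) is the annealed walk of Section \ref{sec:rec} for uniform $p$ and $\kappa_i\equiv0$.
\end{proof}

\end{document}
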